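\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rs}{\rho_{sc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Limiting Laws for the Entries of Square Integrable Functions of the Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lytova and Pastur found the non-Gaussian limiting law of the diagonal entries of smooth functions of a real symmetric Wigner matrix. We show that if the matrix entries have a finite fourth moment and a smooth density, then this law holds with no regularity of the test function: square integrability with the weight $|4-\lambda^2|^{1/2}$ is enough. The proof rests on the contiguity of the spectral measure of the Wigner matrix to that of the GOE. For an arbitrary law of entries with a finite fourth moment, we prove the limit theorem for test functions of bounded $p$-variation, $p<2$. For Bernoulli entries we show that it fails for some continuous test functions.
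\end{abstract}

\section{Introduction}

This paper concerns the fluctuations, as $n\to\infty$, of the diagonal entries of $\varphi(M_n)$, where $\varphi$ is an irregular real Borel function and $M_n$ is the Wigner matrix
\begin{equation}\label{MW}
M_n=n^{-1/2}W_n,\qquad W_n=\{W_{jk}=W_{kj}=(1+\delta_{jk})^{1/2}V_{jk}\}_{j,k=1}^n .
\end{equation}
Here $\{V_{jk}\}_{j\le k}$ are independent copies of a real random variable $V$ with
\begin{equation}\label{mom}
\E\{V\}=0,\qquad \E\{V^2\}=1,\qquad \E\{V^4\}=3+\kappa_4<\infty .
\end{equation}
A standard Gaussian variable $\widehat V$ gives the Gaussian Orthogonal Ensemble (GOE), and a hat will always refer to this case. Let $\rs(\lambda)=(2\pi)^{-1}(4-\lambda^2)_+^{1/2}$. Define the Chebyshev polynomials by $u_k(2\cos\vartheta)=\sin((k+1)\vartheta)/\sin\vartheta$ and $t_k(2\cos\vartheta)=2\cos k\vartheta$, and put $\varphi_k=\int\varphi u_k\rs\,d\lambda$. All diagonal entries of $\varphi(M_n)$ have the same law, so we study
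\[
\xi_n[\varphi]=\sqrt n\,\big(\varphi(M_n)_{11}-\varphi_0\big),\qquad \varphi(M_n)_{11}=\int\varphi\,d\mu_n ,
\]
where $\mu_n$ is the spectral measure of $M_n$ at the first basis vector. The following is known.

\begin{theorem}[{\cite[Theorem 1.3]{PRS}}]\label{t:known}
Assume (\ref{mom}), and let $\varphi$ be of class $C^7$ in a neighborhood of $[-2,2]$. Then $\xi_n[\varphi]$ converges in distribution to
\begin{equation}\label{xi}
\xi[\varphi]=\sqrt2\,\varphi_1V+\Big((2+\kappa_4)\varphi_2^2+2\sum_{k\ge3}\varphi_k^2\Big)^{1/2}\widehat V ,
\end{equation}
where $V$ and $\widehat V$ are independent.
\end{theorem}

With centering by the expectation, this is the law found by Lytova and Pastur \cite{LP}, who assumed that $\log\E\{e^{itV}\}$ is entire and that $\int(1+|t|)^3|\widehat\varphi(t)|dt<\infty$. Pizzo, Renfrew and Soshnikov \cite{PRS} obtained it independently under (\ref{mom}) for $\varphi\in C^4$, and for Lipschitz $\varphi$ if $V$ satisfies a Poincar\'e inequality. O'Rourke, Renfrew and Soshnikov \cite{ORS} treated $\varphi\in H^s$, $s>3$. Erd\H{o}s and Schr\"oder \cite{ES} reached functions of bounded variation, assuming that all moments of the entries are finite. For the related problem on $\Tr\varphi(M_n)$, Landon and Sosoe \cite{LS} treated $\varphi\in H^{s}$, $s>1/2$, supported in the bulk, for sub-Gaussian entries with a smooth density.

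The variable (\ref{xi}) is defined for every $\varphi\in L^2(\rs)$, and its law depends continuously on $\varphi$ in this space. It is therefore natural to ask whether any smoothness of $\varphi$ is needed. The answer depends on the law of $V$.

Our main result, Theorem \ref{t:main}, says that if $V$ has a smooth density and satisfies (\ref{mom}), then $\xi_n[\varphi]$ converges to $\xi[\varphi]$ for every $\varphi$ that is square integrable near $[-2,2]$ with the weight $|4-\lambda^2|^{1/2}$. This includes all bounded Borel functions. Neither the moment condition nor the condition on $\varphi$ inside $[-2,2]$ can be weakened. Some hypothesis on the law of $V$ is also necessary: by Theorem \ref{t:counter}, for $V=\pm1$ there is a continuous $\varphi$ for which $\xi_n[\varphi]$ is not tight under any centering. For an arbitrary $V$ satisfying (\ref{mom}), Theorem \ref{t:arb} gives the limit law on a class containing the functions of bounded $p$-variation, $p<2$, and hence $C^s$ and $H^s$ for $s>1/2$. For the ensemble (\ref{MW}), this class contains the test functions of all the above results on matrix entries.

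Theorem \ref{t:main} is deduced from Theorem \ref{t:cont}, according to which events that are unlikely for $\widehat\mu_n$ are unlikely for $\mu_n$. We remove a small Gaussian component from $V$ by the reverse heat flow of \cite{EPRSY}. We then use the Harnack inequality of \cite{Wa} and a Hermite expansion to show that this component erases everything about $\mu_n$ except $n^\theta$ polynomial statistics, for which a central limit theorem holds. A related principle appears in the recent work of Chen and Li \cite{CL}. They show that, after a fixed amount of Gaussian noise, a vanishing low-degree advantage against the GOE implies that the eigenvalue laws are close in total variation. In our setting the noise tends to zero, the low-degree statistics differ from those of the GOE, and eigenvectors are involved.

\medskip
\textit{Convention}: $C$ and $c$ denote positive constants independent of $n$, whose values may change from line to line. We write $\|A\|$, $\|A\|_2$ and $\|A\|_1$ for the operator, Hilbert--Schmidt and trace norms of a matrix, and ``w.h.p.'' for ``with probability tending to one''.

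\section{Technical Means}

In this section the law of $V$ may depend on $n$. We assume that $\E\{V^4\}\le C_0$, and all constants depend on the law only through $C_0$.

Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $M_n$, and define $\gamma_a$ by $\int_{-2}^{\gamma_a}\rs\,d\lambda=a/n$. Since $\gamma_{a+1}-\gamma_a\le Cn^{-2/3}\min(a,n-a)^{-1/3}$, we have
\begin{equation}\label{gaps}
\sum_a(\gamma_{a+1}-\gamma_a)^2\le C/n .
\end{equation}
Denote by $\Delta(A)$ the Kolmogorov distance between the normalized counting measure of the eigenvalues of $A$ and the semicircle law.

\begin{proposition}[{\cite[Theorem 3.6]{LY}}]\label{p:rig}
Let $\delta,\epsilon>0$ and $|V|\le 2n^{1/2-\delta}$. Then, for $n\ge n_0(C_0,\delta,\epsilon)$, with probability at least $1-n^{-5}$,
\begin{equation}\label{rig}
|\lambda_a-\gamma_a|\le n^{\epsilon-2/3}\min(a,n+1-a)^{-1/3}\quad\text{for all }a,\qquad \Delta(M_n)\le n^{\epsilon-1}.
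\end{equation}
\end{proposition}

We pass to unbounded entries by a truncation similar to that of \cite{LY}. For large $L$ put
\[
V^{>}=V\one_{|V|>L},\qquad b=\E\{(V^>)^2\}.
\]
Let $\widetilde V=V$ if $|V|\le L$. Otherwise let $\widetilde V$ be an independent sample from the law of $V$ conditioned on $|V|\le L$. Write $\widetilde V=\sigma V^\circ+a$, where $V^\circ$ has mean $0$ and variance $1$. Then $V^\circ$ is independent of $V^>$, we have $|V^\circ|\le2L$, and
\begin{equation}\label{trunc}
\Pb\{|V|>L\}\le CL^{-4},\quad |a|\le CL^{-3},\quad b\le CL^{-2},\quad \sigma^2=1-b+O(L^{-4}).
\end{equation}
Applying this to each entry with $L=n^{1/2-\delta}$, $0<\delta\le1/100$, we obtain
\begin{equation}\label{dec}
M_n=\sigma(M^\circ+R)+S .
\end{equation}
Here $M^\circ$, $R$ and $S$ are built as in (\ref{MW}) from $V^\circ$, $V^>/\sigma$ and $a-\widetilde V\one_{|V|>L}$ respectively, so $R$ is independent of $M^\circ$. If $\nu$ is the number of $j\le k$ with $|V_{jk}|>L$, then
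\begin{equation}\label{dec2}
\E\{\nu^2\}\le Cn^{8\delta},\qquad |\sigma-1|\le Cn^{2\delta-1},\qquad \E\{\|S\|_1\}\le Cn^{4\delta-1/2}.
\end{equation}
Up to a scalar matrix of norm $O(n^{-1})$, the matrix $\sigma R+S$ has rank at most $4\nu+1$. Hence $\Delta(M_n)\le\Delta(M^\circ)+C(\nu+n^{2\delta})/n$. As $\delta$ is arbitrarily small, Proposition \ref{p:rig} gives, for every $\epsilon>0$,
\begin{equation}\label{Kol}
\E\{\Delta(M_n)^2\}\le C_\epsilon n^{\epsilon-2}.
\end{equation}

\begin{proposition}[see e.g.\ \cite{LP,LP09}]
(i) If $\kappa_l$ are the cumulants of $V$ and $\Phi$ has four bounded derivatives, then
\begin{equation}\label{cum}
\E\{V\Phi(V)\}=\sum_{r=1}^3\frac{\kappa_{r+1}}{r!}\E\{\Phi^{(r)}(V)\}+O\big(\E\{|V|^5\}\sup|\Phi^{(4)}|\big).
\end{equation}
(ii) If $y$ is a vector of independent copies of $V$ and $B$ is a fixed matrix, then
\begin{equation}\label{quad}
\E\{|y^TBy-\Tr B|^2\}\le C\|B\|_2^2 .
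\end{equation}
\end{proposition}

Let $\widehat X$ be a standard Gaussian vector in a Euclidean space, and let
\[
P_\tau\Phi(x)=\E\{\Phi(e^{-\tau}x+(1-e^{-2\tau})^{1/2}\widehat X)\}
\]
be the Ornstein--Uhlenbeck semigroup. The next facts follow from the Cameron--Martin formula and the Hermite expansion. The first one is the Harnack inequality of \cite{Wa}.

\begin{proposition}\label{p:OU}
(i) $(P_\tau\Phi(x))^2\le e^{\|x-x'\|^2/2\tau}P_\tau(\Phi^2)(x')$.

(ii) If $0\le\Phi\le1$, then $|P_\tau\Phi(x)-P_\tau\Phi(x')|\le\tau^{-1/2}\|x-x'\|$.

(iii) Let $\Phi_D$ be the orthogonal projection of $\Phi$, in the Gaussian $L^2$, on the polynomials of degree at most $D$. Then $P_\tau\Phi_D$ is such a polynomial, and $\|P_\tau(\Phi-\Phi_D)\|_{L^2}\le e^{-\tau D}\|\Phi\|_{L^2}$. The projection and $P_\tau$ commute with orthogonal transformations.
\end{proposition}

Finally, we need a case of the first fundamental theorem for the orthogonal group \cite{We}.

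\begin{proposition}\label{p:inv}
A polynomial of degree at most $D$ in a symmetric matrix $W$ and a vector $y$, invariant under $(W,y)\mapsto(OWO^T,Oy)$ for all orthogonal $O$, is a polynomial in $\Tr W^k$ and $y^TW^ky$, $0\le k\le D$.
\end{proposition}

\section{Matrix Elements for an Arbitrary Law of Entries}

Let $\osc_\varphi(x,h)$ be the oscillation of $\varphi$ on $(x-h,x+h)$. For $\varphi$ vanishing outside $[-3,3]$ put
\[
\|\varphi\|_{(\alpha)}=\sup|\varphi|+\sup_{0<h\le1}h^{-\alpha}\int\osc_\varphi(x,h)\,dx .
\]
Let $G(z)=(M_n-z)^{-1}$, let $m$ be the Stieltjes transform of $\rs$, and let $\varphi^h=\Pi_h*\varphi$, where $\Pi_h(x)=h/(\pi(x^2+h^2))$ is the Poisson kernel.

\begin{lemma}\label{l:apr}
Let $\E\{V^4\}\le C_0$, where the law of $V$ may depend on $n$.

(i) For $0<\epsilon<1$, $x\in\R$ and $n^{\epsilon-1}\le\eta\le1$,
\[
\E\{|G_{11}(x+i\eta)-m(x+i\eta)|\}\le C(n\eta)^{-1/2}.
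\]
(ii) If $1/2<\alpha<1$, $\varphi$ vanishes outside $[-3,3]$, and $h=2^{-j}\le1$ is fixed, then
\[
\E\{|\xi_n[\varphi]|\}\le C\|\varphi\|_{(\alpha)},\qquad \limsup_{n\to\infty}\E\{|\xi_n[\varphi-\varphi^h]|\}\le C\|\varphi\|_{(\alpha)}h^{\alpha-1/2}.
\]
The constants depend only on $C_0$ and on $\epsilon$ or $\alpha$.
\end{lemma}

\begin{proof}
(i) Let $y=(W_{21},\dots,W_{n1})^T$, and let $G'$ be the resolvent of the minor $M'$ obtained by deleting the first row and column of $M_n$. The Schur formula gives
\[
G_{11}=\frac{m}{1-m\varepsilon},\qquad \varepsilon(z)=n^{-1}y^TG'y-m-n^{-1/2}W_{11}.
\]
We have $|n^{-1}\Tr G'-m|\le C(\Delta(M')+n^{-1})/\eta$ and $\|G'\|_2^2=\eta^{-1}\Im\Tr G'$. Thus (\ref{Kol}) and (\ref{quad}) yield $\E\{|\varepsilon|^2\}\le C/(n\eta)$.

Since $|m|\le1$, the inequality $|G_{11}|>2$ implies $|\varepsilon|>1/2$. Moreover, $\eta|G_{11}(x+i\eta)|$ is nondecreasing in $\eta$ and at most $1$, because $|\partial_\eta G_{11}|\le|G_{11}|/\eta$. Hence, for $2\le r\le1/\eta$,
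\[
\Pb\{|G_{11}(x+i\eta)|>r\}\le\Pb\{|\varepsilon(x+ir\eta/2)|>1/2\}\le C/(n\eta r).
\]
Using $G_{11}-m=m\varepsilon G_{11}$ on the event $|G_{11}|\le2$, we obtain
\[
\E\{|G_{11}-m|\}\le2\E\{|\varepsilon|\}+C(n\eta)^{-1}\log n\le C(n\eta)^{-1/2}.
\]

(ii) We decompose $\varphi$ dyadically by Poisson kernels, as in \cite{SW}. Let $\|\varphi\|_{(\alpha)}=1$. Choose $\epsilon$ with $\alpha(1-\epsilon)>1/2$, and a power of two $\eta_0\in[n^{\epsilon-1},2n^{\epsilon-1})$. By (i),
\[
\E\{|\xi_n[\Pi_\eta*g]|\}\le C\eta^{-1/2}\|g\|_{L^1},\qquad \eta_0\le\eta\le1 .
\]
In particular, $\E\{|\xi_n[\Pi_1*\varphi]|\}\le C$. Also $\varphi^\eta-\varphi^{2\eta}=\Pi_\eta*(\varphi-\varphi^\eta)$ and $\|\varphi-\varphi^\eta\|_{L^1}\le C\eta^\alpha$. Summing over the powers of two $\eta\in[\eta_0,h)$, we get $\E\{|\xi_n[\varphi^{\eta_0}-\varphi^h]|\}\le Ch^{\alpha-1/2}$.

It remains to treat $\varphi-\varphi^{\eta_0}$. By (i), the measure $\mu=\E\{\mu_n\}+\rs\,d\lambda$ gives mass at most $C\eta_0$ to every interval of length $2\eta_0$. If $|x'-x|<\eta_0$, then $|\varphi(x)-\varphi(x-v)|\le\osc_\varphi(x',|v|+\eta_0)$. Averaging over $x'$, or using $|\varphi|\le1$ when $|v|+\eta_0>1$, we find
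\[
\int|\varphi(x)-\varphi(x-v)|\,\mu(dx)\le C(|v|+\eta_0)^\alpha .
\]
Integration against $\Pi_{\eta_0}(v)\,dv$ gives $\E\{|\xi_n[\varphi-\varphi^{\eta_0}]|\}\le Cn^{1/2}\eta_0^\alpha\to0$.
\end{proof}

\begin{theorem}\label{t:arb}
Assume (\ref{mom}), and let $\|\varphi\one_{[-a,a]}\|_{(\alpha)}<\infty$ for some $a\in(2,3]$ and $\alpha>1/2$. Then $\xi_n[\varphi]$ converges in distribution to $\xi[\varphi]$. If $\varphi$ is bounded on $\R$, then also $\E\{\xi_n[\varphi]\}\to0$, so the same limit holds for $\sqrt n(\varphi(M_n)_{11}-\E\{\varphi(M_n)_{11}\})$.
\end{theorem}

\begin{remark}
By the H\"older inequality, a function of bounded $p$-variation on $[-a,a]$ satisfies the hypothesis with $\alpha=1/p$ if $p<2$. Functions in $C^s$ or $H^s$, $1/2<s<1$, have locally bounded $1/s$-variation. Thus the theorem contains the main theorem of \cite{LP} and, for the ensemble (\ref{MW}), the limit laws for diagonal entries in \cite{PRS,ORS,ES}. The papers \cite{ORS,ES} also cover non-identically distributed entries, and \cite{ES} gives rates. We do not pursue this.
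\end{remark}

\begin{proof}
Since $\|M_n\|\to2$ in probability \cite{BY}, we may assume for the first claim that $\varphi$ vanishes outside $[-a,a]$. We may also take $\alpha<1$. Theorem \ref{t:known} applies to $\varphi^h$, and $\varphi^h\to\varphi$ in $L^2(\rs)$ as $h\to0$. The claim follows from Lemma \ref{l:apr}(ii).

For the second claim, note that $\E\{\mu_n\}$ is the mean normalized counting measure of the eigenvalues. Hence both $\varphi^h$ and the part of $\varphi$ outside $[-a,a]$ contribute $O(n^{1/2}\E\{\Delta(M_n)\})=o(1)$ to $\E\{\xi_n\}$, by (\ref{Kol}). We conclude by Lemma \ref{l:apr}(ii) again.
\end{proof}

The next theorem shows that for a general $V$ the regularity of $\varphi$ cannot be reduced to continuity.

\begin{theorem}\label{t:counter}
Let $\Pb\{V=\pm1\}=1/2$. There is a bounded continuous $\varphi$ such that $\xi_n[\varphi]-c_n$ is not tight for any choice of constants $c_n$.
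\end{theorem}

\begin{proof}
By \cite[Theorem 1.2]{Ve}, any given real number is an eigenvalue of $W_n$ with probability at most $2e^{-n^c}$. The eigenvalues of $W_n$ are algebraic integers. Their conjugates over $\mathbb Q$ are eigenvalues either of $W_n$ or of $W_n$ with the sign of the diagonal reversed, so they are bounded by $2n$. Counting minimal polynomials, we see that at most $\exp(C\log^3n)$ such numbers have degree at most $d=\lfloor\log n\rfloor$ over $\mathbb Q(\sqrt2)$. Hence w.h.p.\ the spectrum of $W_n$ is a union of at most $n/d$ conjugacy classes over $\mathbb Q(\sqrt2)$. It is also w.h.p.\ disjoint from the spectrum of an independent copy $W_n'$. Put $T_n\psi=\xi_n[\psi]-\xi_n'[\psi]$.

For fixed $n$ only finitely many classes $\mathcal C$ can occur. Let $\psi$ be equal to an independent random sign on each set $n^{-1/2}\mathcal C$. On the above event, $T_n\psi$ is a sum of independent signs with variance at least $n\sum_{\mathcal C}\mu_n(n^{-1/2}\mathcal C)^2\ge d$. By the Paley--Zygmund inequality, its modulus is at least $\sqrt d/2$ with conditional probability at least $3/16$. Fixing the signs suitably and interpolating, we obtain continuous $\psi_n$ with $|\psi_n|\le1$ and
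\begin{equation}\label{PZ}
\Pb\{|T_n\psi_n|\ge\sqrt d/2\}\ge1/6\quad\text{for large }n.
\end{equation}
The sets $F_k=\{\psi:\sup_n\Pb\{|T_n\psi|>k\}\le1/15\}$ are closed in $C_b(\R)$. If $F_k$ contained a closed ball of radius $r$, we would have $\Pb\{|T_n\psi_n|>2k/r\}\le2/15$ for all $n$, contrary to (\ref{PZ}). By the Baire theorem some $\varphi$ lies in no $F_k$. For this $\varphi$ the sequence $T_n\varphi$ is not tight, which proves the claim.
\end{proof}

\section{Limit Theorem for Square Integrable Test Functions}

We say that $V$ has a \emph{smooth density} if it has a density $f\in C^\infty(\R)$ such that
\begin{equation}\label{smooth}
\E\{|f^{(k)}(V)/f(V)|^p\}<\infty\quad\text{for all }k,p\in\mathbb N .
\end{equation}

\begin{theorem}\label{t:main}
Assume that $V$ satisfies (\ref{mom}) and has a smooth density. Let $\varphi$ be a Borel function such that, for some $a>2$,
\begin{equation}\label{L2}
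\int_{-a}^a\varphi^2(\lambda)\,|4-\lambda^2|^{1/2}d\lambda<\infty .
\end{equation}
Then $\xi_n[\varphi]$ converges in distribution to the random variable $\xi[\varphi]$ of (\ref{xi}).
\end{theorem}

\begin{remark}
(i) Inside $[-2,2]$, condition (\ref{L2}) says exactly that the limiting variance is finite. The fourth moment is necessary as well: for $\varphi(\lambda)=\lambda^2$ we have $\xi_n[\varphi]=n^{-1/2}\sum_k(W_{1k}^2-1)$, which is tight only if $\E\{V^4\}<\infty$.

(ii) Condition (\ref{smooth}) holds for the densities of \cite{LS}, for the Student laws, and for the convolution of any law with a Gaussian law of positive variance.

(iii) Theorem \ref{t:main} uses the explicit centering $\varphi_0$ and makes no claim about the moments of $\xi_n[\varphi]$. We do not know whether it holds for every absolutely continuous $V$, nor whether Theorem \ref{t:arb} extends to H\"older exponents in $(0,1/2]$.
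\end{remark}

We prove the theorem by transferring an estimate for the GOE with the help of the following result.

\begin{theorem}\label{t:cont}
Assume that $V$ satisfies (\ref{mom}) and has a smooth density. For every $\epsilon>0$ there is $\Lambda<\infty$ such that, for all large $n$ and all Borel sets $B$ of probability measures,
\begin{equation}\label{cont}
\Pb\{\mu_n\in B\}\le\Lambda\,\Pb\{\widehat\mu_n\in B\}+\epsilon .
\end{equation}
Moreover, the laws of the vectors of all eigenvalues of $M_n$ and of $\widehat M_n$ are mutually contiguous. If $\kappa_4=0$, the total variation distance between these two laws tends to zero.
\end{theorem}

\subsection{The Gaussian case}

Let $\rho_n$ be the mean eigenvalue density of the GOE, normalized to have integral one. Put $\ell(x)=|4-x^2|$, $\ell_n=\ell+n^{-2/3}$, and $\|\psi\|_*^2=\int\psi^2\ell^{1/2}dx$.

\begin{lemma}\label{l:GOE}
If $\psi$ vanishes outside $[-3,3]$, then for every $r>0$
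\[
\limsup_{n\to\infty}\Pb\{|\widehat\xi_n[\psi]|>r\}\le Cr^{-2}\|\psi\|_*^2 .
\]
\end{lemma}

\begin{proof}
Let $(x_1,\dots,x_n)$ have a density proportional to $\prod_{i<j}|x_i-x_j|\prod_iw(x_i)$, where $w>0$ a.e.\ and $w$ has all moments. We claim that, for bounded $\psi$,
\begin{equation}\label{neg}
\E\{\psi(x_1)\psi(x_2)\}\le\E\{\psi(x_1)\}^2 .
\end{equation}
The argument is the ``trickle-down'' induction of Oppenheim \cite{Op}, familiar from the theory of log-concave (Lorentzian) polynomials \cite{ALOV,BH}. See \cite{Zh} for a use of the latter in Gaussian $\beta$-ensembles.

Let $n=2$. The form $B(\phi,\psi)=\iint|x-y|\phi(x)\psi(y)w(x)w(y)\,dxdy$ satisfies $B(\phi,\phi)\le0$ whenever $\int\phi w=0$. We may assume that $B(\psi,1)=0$. Choosing a real $q$ with $\int(\psi-q)w=0$, we get
\[
0\ge B(\psi-q,\psi-q)=B(\psi,\psi)+q^2B(1,1)\ge B(\psi,\psi),
\]
which is (\ref{neg}). Let $n\ge3$. The operator $K\psi(x)=\E\{\psi(x_2)\,|\,x_1=x\}$ is a self-adjoint contraction in $L^2$ of the law of $x_1$. Given $x_n$, the other points have a density of the same form, so the induction hypothesis gives $K\le K^2$. Thus the spectrum of $K$ lies in $[-1,0]\cup\{1\}$. The density of $(x_1,x_2)$ is positive a.e., so only constants are fixed by $K$. Hence $K\le0$ on their orthogonal complement, and (\ref{neg}) follows.

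By (\ref{neg}), $\Var\{\Tr\psi(\widehat M_n)\}\le n\int\psi^2\rho_n$. The first row of the eigenvector matrix of the GOE is uniform on the sphere and independent of the eigenvalues. So, given the eigenvalues, $\psi(\widehat M_n)_{11}$ has mean $n^{-1}\Tr\psi(\widehat M_n)$ and variance at most $2n^{-2}\Tr\psi^2(\widehat M_n)$. Therefore
\[
\E\{\widehat\xi_n[\psi]^2\}\le3\int\psi^2\rho_n\,dx+n\Big(\int\psi(\rho_n-\rs)\,dx\Big)^2 .
\]
By Lemma \ref{l:dens} below, $|\rho_n-\rs|\le C/(n\ell_n)$ on $[-3,3]$. Since $\int_{-3}^3\ell_n^{-5/2}dx\le Cn$, the Schwarz inequality gives
\begin{equation}\label{GOE2}
\E\{\widehat\xi_n[\psi]^2\}\le C\int\psi^2\ell_n^{1/2}dx .
\end{equation}
This extends to unbounded $\psi$ by approximation.

Let now $\|\psi\|_*<\infty$ and $J=\{x:\ell(x)<\epsilon n^{-2/3}\}$, $0<\epsilon<1$. The probability that $J$ contains an eigenvalue is at most $n\int_J\rho_n\le C\epsilon$. Also $n^{1/2}\int_J|\psi|\rs\le C\|\psi\one_J\|_*\to0$. Outside $J$ we have $\ell_n\le2\ell/\epsilon$, so $\int_{J^c}\psi^2\ell_n^{1/2}\to\|\psi\|_*^2$ by dominated convergence. It remains to apply (\ref{GOE2}) to $\psi\one_{J^c}$ and let $\epsilon\to0$.
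\end{proof}

\subsection{Comparison with the GOE}

Put $N=n-1$. Consider the Euclidean space of pairs $x=(W,y)$, where $W$ is a real symmetric $N\times N$ matrix and $y\in\R^N$, with $\|x\|^2=\frac12\Tr W^2+|y|^2$. The group $O(N)$ acts isometrically as in Proposition \ref{p:inv}, and ``invariant'' refers to this action. Let $X$ be the random pair formed by the minor of $W_n$ and the rest of its first column. Then $\widehat X$ is a standard Gaussian vector, and $\mu_n$ is a function of $V_{11}$ and of the orbit of $X$.

Fix a small absolute constant $\theta>0$ and put
\[
D=\lfloor N^\theta\rfloor,\qquad \tau=D^{-1/4},\qquad H=N^{-1/2}W,\qquad U_k=u_k(H).
\]
We write $O^*(r)$ for a quantity bounded by $CD^{K}r$, where the exponent $K$ is absolute and does not depend on $\theta$. We take $\theta$ so small that each of the finitely many bounds $O^*(N^{-c})$ below, in which $c$ is an explicit number, is $O(N^{-c/2})$.

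Define $\mathbf Y(x)=(Y_1,\dots,Y_D,Z_0,\dots,Z_D)\in\R^{2D+1}$ by
\[
Y_k=\Tr t_k(H)+N\delta_{k2}-\one_{k\text{ even}},\qquad Z_k=N^{-1/2}(y^TU_ky-\Tr U_k).
\]
For $\kappa>-2$, let $\mathcal N_\kappa$ be the Gaussian law on $\R^{2D+1}$ with independent coordinates in which
\[
Y_k\sim\mathcal N(\kappa\delta_{k4},\,2k+2\kappa\delta_{k2}),\qquad Z_k\sim\mathcal N(0,\,2+\kappa\delta_{k0}).
\]
Let $\Gamma=\mathrm{diag}(\gamma_1,\dots,\gamma_N)$, with the $\gamma_a$ defined for the size $N$, and let $\mathbf e=(1,\dots,1)^T$. Denote by $\mathcal G_r$ the set of points at distance at most $rD^{1/8}$ from the orbit of $(\sqrt N\,\Gamma,\mathbf e)$.

Call $H$ \emph{regular} if $\sum_a(\lambda_a(H)-\gamma_a)^2\le8D^{1/4}/N$. By the Hoffman--Wielandt inequality, this holds on $\mathcal G_2$. For $k\le D$, the $l$th derivatives of $u_k$ and $t_k$ are $O(D^{2l+1})$ on $|\lambda|\le2+2D^{-2}$, and the $u_k$ are orthonormal in $L^2(\rs)$. Hence, for regular $H$ and $0\le k,l\le D$,
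\begin{equation}\label{reg}
\|H\|\le2+D^{-2}/2,\qquad\|U_k\|=O^*(1),\qquad\Tr U_kU_l=N\delta_{kl}+O^*(1).
\end{equation}
Comparing $x$ with the nearest point of the orbit, and using $\|p(H)-p(\Gamma)\|_2\le\sup|p'|\,\|H-\Gamma\|_2$, we also get
\begin{equation}\label{reg2}
y^TU_kU_ly=N\delta_{kl}+O^*(N^{1/2}),\qquad x\in\mathcal G_2 .
\end{equation}

A law of entries depending on $N$ is called \emph{$\kappa$-admissible} if it has mean $0$ and variance $1$, its fourth power is uniformly integrable, and its fourth cumulant tends to $\kappa>-2$. The next two lemmas need no density and are proved in Section \ref{s:aux}.

\begin{lemma}\label{l:good}
For a $\kappa$-admissible law, $\Pb\{X\in\mathcal G_1\}\to1$.
\end{lemma}

\begin{lemma}\label{l:clt}
For a $\kappa$-admissible law, $\E\{g(\mathbf Y(X))\}-\int g\,d\mathcal N_\kappa\to0$, uniformly over the functions $g:\R^{2D+1}\to[0,1]$ with Lipschitz constant at most $D^2$.
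\end{lemma}

The following lemma is the main step. It says that after the time $\tau$ an invariant observable depends, up to a small error, only on $\mathbf Y$.

\begin{lemma}\label{l:forget}
For every invariant Borel function $0\le\Phi\le1$ there is $g:\R^{2D+1}\to[0,1]$ with Lipschitz constant at most $D^2$ such that
\[
\sup_{x\in\mathcal G_1}|P_\tau\Phi(x)-g(\mathbf Y(x))|=o(1),
\]
uniformly in $\Phi$.
\end{lemma}

\begin{proof}
Put $F=P_\tau\Phi$, $Q=P_\tau\Phi_D$ and $\Psi=P_{\tau/2}(\Phi-\Phi_D)$. These functions are invariant, $F-Q=P_{\tau/2}\Psi$, and $\E\{\Psi^2(\widehat X)\}\le e^{-\tau D}$. If $x\in\mathcal G_2$ and $x'\in\mathcal G_1$, then their orbits are at distance at most $3D^{1/8}$. By invariance and Proposition \ref{p:OU}(i),
\[
(F(x)-Q(x))^2\le e^{9D^{1/2}}P_{\tau/2}(\Psi^2)(x').
\]
Integrate this over $x'\in\mathcal G_1$ with respect to the Gaussian measure. By Lemma \ref{l:good}, $\mathcal G_1$ has measure at least $1/2$ for large $N$, so
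\begin{equation}\label{FQ}
\sup_{\mathcal G_2}(F-Q)^2\le2\exp\{9D^{1/2}-D^{3/4}\}=o(1).
\end{equation}
By Proposition \ref{p:inv}, $Q$ is a function of $\mathbf Y$.

We next show that, uniformly in $x,x'\in\mathcal G_1$,
\begin{equation}\label{Lip}
|F(x)-F(x')|\le D^2|h|+o(1),\qquad h=\mathbf Y(x)-\mathbf Y(x').
\end{equation}
We may assume that $|h|\le D^{-2}$. Let $H$ and $y$ correspond to $x'$. For $v=(a_1,\dots,a_D,b_0,\dots,b_D)$ with $|v|\le1$, define the point $x_v$ by
\[
H_v=H+\frac1N\sum_{k=1}^D\frac{a_k}{k}U_{k-1},\qquad y_v=y+\frac1{2\sqrt N}\sum_{k=0}^Db_kU_ky .
\]
Then $\|x_v-x'\|\le CD^{3/2}|v|$. The matrix $H_v$ commutes with $H$, and $\|H_v-H\|=O^*(N^{-1})$. The Taylor formula, the identity $t_k'=ku_{k-1}$, and (\ref{reg})--(\ref{reg2}) give
\begin{align*}
Y_k(x_v)-Y_k(x')&=\frac kN\sum_l\frac{a_l}{l}\Tr U_{k-1}U_{l-1}+O^*(N^{-1})=a_k+O^*(N^{-1}),\\
Z_k(x_v)-Z_k(x')&=\frac1N\sum_lb_l\,y^TU_kU_ly+O^*(N^{-1/2})=b_k+O^*(N^{-1/2}).
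\end{align*}
Thus $\mathbf Y(x_v)=\mathbf Y(x')+v+e(v)$, where $e$ is continuous and $|e(v)|=O^*(N^{-1/2})$. The map $v\mapsto h-e(v)$ sends the unit ball into itself. By the Brouwer theorem it has a fixed point $v$, for which
\[
\mathbf Y(x_v)=\mathbf Y(x),\qquad |v|\le|h|+O^*(N^{-1/2}).
\]
In particular $x_v\in\mathcal G_2$ and $Q(x_v)=Q(x)$, so $F(x)=F(x_v)+o(1)$ by (\ref{FQ}). By Proposition \ref{p:OU}(ii), $|F(x_v)-F(x')|\le CD^{13/8}|v|$. This proves (\ref{Lip}), which shows that the function
\[
g(z)=\min\Big\{1,\ \inf_{x'\in\mathcal G_1}\big(F(x')+D^2|z-\mathbf Y(x')|\big)\Big\}
\]
has the required properties.
\end{proof}

We now use the reverse heat flow \cite{EPRSY}, in a form that needs only four moments.

\begin{lemma}\label{l:heat}
Under the hypotheses of Theorem \ref{t:cont} there is a $\kappa_4$-admissible law such that the corresponding pair $X'$ satisfies $\E\{\Phi(X)\}-\E\{P_\tau\Phi(X')\}\to0$, uniformly over Borel $0\le\Phi\le1$.
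\end{lemma}

\begin{proof}
Let $s=1-e^{-2\tau}$, and fix $k\ge1$ with $s^k=O(N^{-3})$. Put
\[
f_s=\sum_{j=0}^k\frac{(-s/2)^j}{j!}f^{(2j)}=(1+h)f .
\]
The function $h$ is well defined a.e., since the derivatives of $f$ vanish a.e.\ on $\{f=0\}$. By (\ref{smooth}), $\E\{|h(V)|^p\}\le C_ps^p$ for all $p$. By (\ref{mom}) and (\ref{smooth}), $(1+x^2)f^{(j)}\in L^1$ for all $j$. So the moments of $f_s$ of orders $0,1,2$ are $1$, $0$ and $1-s$.

Let $T_s$ denote the convolution with the law $\mathcal N(0,s)$. Then
\[
\partial_s(T_sf_s)=\frac{(-s/2)^k}{2\,k!}\,T_sf^{(2k+2)},
\]
and hence $\|T_sf_s-f\|_{L^1}=O(N^{-3})$. Moreover, the Schwarz and Markov inequalities with large $p$ give
\[
\int_{|h|>1/2}(1+x^2)|f_s|\,dx=O(N^{-3}).
\]
Let $V''$ have the density proportional to $f_s\one_{|h|\le1/2}$. Then $V''+\sqrt s\,\widehat V$, with independent summands, is within $O(N^{-3})$ of $V$ in total variation. Also $\E\{V''\}=O(N^{-3})$ and $\Var\{V''\}=e^{-2\tau}+O(N^{-3})$. The density of $V''$ is at most $2f$ and tends to $f$ in $L^1$. Hence the standardization $V'$ of $V''$ is $\kappa_4$-admissible. Here $\kappa_4>-2$ because $V^2$ is not constant.

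For the corresponding pairs, $X$ is within $O(N^{-1})$ of $X''+\sqrt s\,\widehat X$ in total variation, and $\E\{\|X''-e^{-\tau}X'\|^2\}=O(N^{-4})$. A shift of $\sqrt s\,\widehat X$ by a vector $v$ changes its law by at most $s^{-1/2}\|v\|$ in total variation. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cont}]
Let $0\le\Phi\le1$ be invariant, and let $g$ be given by Lemma \ref{l:forget}. Apply Lemmas \ref{l:good} and \ref{l:clt} to $X'$ of Lemma \ref{l:heat} and to $\widehat X$. Since $P_\tau$ preserves the Gaussian measure, we obtain, uniformly in $\Phi$,
\begin{equation}\label{two}
\E\{\Phi(X)\}=\int g\,d\mathcal N_{\kappa_4}+o(1),\qquad\E\{\Phi(\widehat X)\}=\int g\,d\mathcal N_0+o(1).
\end{equation}
The density $d\mathcal N_{\kappa_4}/d\mathcal N_0$ is a positive function of the three coordinates $Y_2,Y_4,Z_0$, and it does not depend on $N$. Hence, for every $\epsilon>0$, there is $\Lambda_1$ such that
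\[
\E\{\Phi(X)\}\le\Lambda_1\E\{\Phi(\widehat X)\}+\epsilon/2
\]
for large $N$ and all such $\Phi$. The same holds with $X$ and $\widehat X$ interchanged. Taking $\Phi$ to be a function of the spectrum of $W$, we get the claims on eigenvalues; for $\kappa_4=0$ we use (\ref{two}) directly.

Finally, write $\one_{\mu_n\in B}=\Psi(V_{11},X)$, where $\Psi$ is invariant in its second argument. Since $V$ has a density, there is $\Lambda_2$, depending only on $f$ and $\epsilon/\Lambda_1$, such that for all $x$
\[
\Phi(x):=\E\{\Psi(V,x)\}\le\Lambda_2\E\{\Psi(\widehat V,x)\}+\epsilon/(2\Lambda_1).
\]
This gives (\ref{cont}) with $\Lambda=\Lambda_1\Lambda_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $\|M_n\|\to2$ in probability \cite{BY}, we may assume that $a\le3$ and that $\varphi$ vanishes outside $[-a,a]$. Choose $\varphi^{(j)}\in C_c^\infty(-3,3)$ with $\|\varphi-\varphi^{(j)}\|_*\to0$. By (\ref{cont}) and Lemma \ref{l:GOE}, for all $r,\epsilon>0$,
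\[
\limsup_{n\to\infty}\Pb\{|\xi_n[\varphi-\varphi^{(j)}]|>r\}\le C\Lambda(\epsilon)\,r^{-2}\|\varphi-\varphi^{(j)}\|_*^2+\epsilon .
\]
So the left-hand side tends to zero as $j\to\infty$. By Theorem \ref{t:known}, $\xi_n[\varphi^{(j)}]$ converges in distribution to $\xi[\varphi^{(j)}]$, and $\xi[\varphi^{(j)}]$ converges in distribution to $\xi[\varphi]$. The theorem follows.
\end{proof}

\section{Auxiliary Results}\label{s:aux}

\begin{proof}[Proof of Lemma \ref{l:good}]
\emph{Step 1: the eigenvalues.} Fix $0<\delta\le1/100$ and write $H=\sigma A+S$, $A=H^\circ+R$, as in (\ref{dec}). Let $I$ be the set of indices of the nonzero rows of $R$. It is independent of $H^\circ$. Uniform integrability gives $\E\{\sum_{j,k}R_{jk}^4\}\to0$. Together with (\ref{trunc}) and (\ref{dec2}), this shows that w.h.p.
\begin{equation}\label{event}
\begin{gathered}
|I|\le N^{5\delta},\qquad\|S\|_1\le N^{5\delta-1/2},\qquad\|R\|\le1/8,\\
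R\text{ has zero diagonal and at most one nonzero entry in each row.}
\end{gathered}
\end{equation}
Also, w.h.p.\ $H^\circ$ satisfies (\ref{rig}) with a fixed $\epsilon<\min(\delta,\theta/10)$, and is then regular.

Let $\eta=N^{-1/2}$, $z=2+\eta+i\eta$ and $G^\circ=(H^\circ-z)^{-1}$. Lemma \ref{l:apr}(i), the identity $\sum_k|G^\circ_{jk}|^2=\eta^{-1}\Im G^\circ_{jj}$, and the permutation symmetry give
\[
\E\{|G^\circ_{jk}-m(z)\delta_{jk}|\}\le CN^{-1/4}.
\]
Hence w.h.p.\ the submatrix $G^\circ_{II}$ has norm at most $6/5$. Since $\|H^\circ\|\le2+\eta/2$, we have $0<(2+\eta-H^\circ)^{-1}\le-5\Re G^\circ$. So the $I\times I$ block of $(2+\eta-H^\circ)^{-1}$ has norm at most $6$. As $\|R\|\le1/8$, it follows that $A<2+\eta$. The lower edge is treated in the same way, so w.h.p.
\begin{equation}\label{normA}
\|A\|\le2+N^{-1/2}.
\end{equation}

Put $r=\lfloor N^{5\delta}\rfloor$. For $r<a\le N-r$ we have $\lambda_{a-r}(H^\circ)\le\lambda_a(A)\le\lambda_{a+r}(H^\circ)$, and $\sum_a(\gamma_{a+r}-\gamma_{a-r})^2\le Cr^2/N$ by (\ref{gaps}). For the other $2r$ indices, one of these inequalities and (\ref{normA}) give $|\lambda_a(A)-\gamma_a|\le CN^{-1/2}$. Thus w.h.p.
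\begin{equation}\label{l2A}
\sum_a(\lambda_a(A)-\gamma_a)^2\le CN^{10\delta-1}.
\end{equation}
Since $\|H-A\|_2\le CN^{5\delta-1/2}$, the same bound holds for $H$. Choosing $\delta=\theta/50$, we find that w.h.p.\ $\sum_a(\lambda_a(H)-\gamma_a)^2\le CD^{1/5}/N$.

\emph{Step 2: the vector.} Condition on $H$. The orbit of $X$ contains a point $(\sqrt N\,\Gamma',w)$, where $\Gamma'=\mathrm{diag}(\lambda_a(H))$ and all $w_a\ge0$. For a set $J$ of indices put $r_J^2=\sum_{a\in J}w_a^2$. This is the quadratic form of $y$ given by a projection of rank $|J|$, so (\ref{quad}) yields
\begin{equation}\label{rJ}
\E\{(r_J-|J|^{1/2})^2\}\le C .
\end{equation}
Bisect $\{1,\dots,N\}$ repeatedly to obtain partitions into intervals $\mathcal P_0,\dots,\mathcal P_q$, $q\le C\log N$, where $\mathcal P_0$ is trivial and $\mathcal P_q$ consists of singletons. Let $w^{(j)}$ be equal to $r_J|J|^{-1/2}$ on each $J\in\mathcal P_j$. Then $w^{(q)}=w$, and $w^{(0)}=N^{-1/2}|y|\,\mathbf e$.

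The restrictions of $w^{(j+1)}$ and $w^{(j)}$ to $J\in\mathcal P_j$ have the same length. Let $O_J$ be the plane rotation of $\R^J$ taking the first to the second, with $O_J=1$ if they coincide. Then $\|O_J-1\|_2$ is $\sqrt2$ times the distance between the corresponding unit vectors, one of which is $|J|^{-1/2}\mathbf e|_J$. Therefore
\[
\|O_J-1\|_2^2\le\frac8{|J|}\,\big|(w^{(j+1)}-\mathbf e)|_J\big|^2=\frac8{|J|}\sum_{J'\in\mathcal P_{j+1},\,J'\subset J}(r_{J'}-|J'|^{1/2})^2 ,
\]
and $\E\{\|O_J-1\|_2^2\}\le C/|J|$ by (\ref{rJ}). For $O_j=\bigoplus_{J\in\mathcal P_j}O_J$ we obtain, using the Schwarz inequality and (\ref{gaps}),
\[
\E\{\|O_j\Gamma O_j^T-\Gamma\|_2^2\}\le C\sum_{J\in\mathcal P_j}\frac{(\gamma_{\max J}-\gamma_{\min J})^2}{|J|}\le C\sum_a(\gamma_{a+1}-\gamma_a)^2\le\frac CN .
\]
The product $O_0\cdots O_{q-1}$ takes $w$ to $w^{(0)}$. Hence the distance from $X$ to the orbit of $(\sqrt N\,\Gamma,\mathbf e)$ is at most
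\[
\sqrt N\,\|\Gamma'-\Gamma\|_2+\sqrt N\sum_{j<q}\|O_j\Gamma O_j^T-\Gamma\|_2+\big||y|-\sqrt N\big| .
\]
The first term is w.h.p.\ $O(D^{1/10})$ by Step 1. The sum of the other two has expectation $O(\log N)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:clt}]
Throughout the proof $\delta=1/100$. We use the following form of Stein's method. Let $T$ be a random vector of dimension at most $D+1$. Suppose that
\begin{equation}\label{stein}
\E\{(T_k-m_k)\phi(T)\}=s_k\E\{\partial_k\phi(T)\}+O^*(N^{-\delta})
\end{equation}
for all $k$ and all $\phi$ whose partial derivatives of orders $0,\dots,4$ are bounded by $1$. Let $\widehat T$ be an independent Gaussian vector with independent coordinates, means $m_k$ and variances $s_k$. Then
\begin{equation}\label{stein2}
\E\{g(T)\}-\E\{g(\widehat T)\}=O^*(N^{-\delta/5})
\end{equation}
for every $g$ with Lipschitz constant at most $D^2$. Indeed, we may assume that $m_k=0$. Let $g_r$ be the convolution of $g$ with a Gaussian of variance $r^2$, where $r=N^{-\delta/5}$. Then $|g-g_r|=O^*(r)$, and the derivatives of $g_r$ of orders $1,\dots,5$ are $O^*(r^{-4})$. Applying (\ref{stein}) to the first derivatives of $g_r$, we get
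\[
\frac d{dv}\E\{g_r(\sqrt v\,T+\sqrt{1-v}\,\widehat T)\}=v^{-1/2}O^*(r^{-4}N^{-\delta}),
\]
and (\ref{stein2}) follows by integration over $0<v<1$.

Let $\chi$ be a smooth cutoff equal to $1$ on $|\lambda|\le2+D^{-2}$ and to $0$ on $|\lambda|\ge2+2D^{-2}$, with $\chi^{(l)}=O(D^{2l})$. From now on we replace $u_k$ and $t_k$ by $\chi u_k$ and $\chi t_k$. This changes nothing in a neighborhood of a regular $H$. Lemma \ref{l:apr}(ii) for $i=j$, and the bound $\|U_k\|=O^*(1)$ with the permutation symmetry for $i\ne j$, give
\begin{equation}\label{Uij}
\E\{|(U_k)_{ij}|\}=O^*(N^{-1/2}),\qquad1\le k\le D .
\end{equation}
This holds both for $H$ and for $H^\circ$.

\emph{Step 1: the traces, for bounded entries.} In this step $H$ stands for $H^\circ$, and $\kappa_r$ are the cumulants of $V^\circ$. By Proposition \ref{p:rig}, $H$ is regular with probability at least $1-N^{-5}$. Let $\partial=\partial/\partial W_{ij}$. Writing $\chi u_k$ and $\chi t_k'+\chi't_k$ as Fourier integrals, we see that $\|\partial^rU_k\|$ and $|\partial^rY_k|$ are $O^*(N^{-r/2})$ for all $H$ and $1\le r\le4$. Apply (\ref{cum}) to each term of
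\[
\E\{\phi(Y)\Tr HU_{k-1}\}=N^{-1/2}\sum_{i,j}\E\{W_{ij}(U_{k-1})_{ij}\,\phi(Y)\}.
\]
Since $\E\{|V^\circ|^5\}\le CN^{1/2-\delta}$, the remainders sum to $O^*(N^{-\delta})$. The event that $H$ is not regular contributes $O^*(N^{-1})$. For regular $H$, the expansion $\sum_kz^kU_k=(1-zH+z^2)^{-1}$ gives
\begin{equation}\label{der}
\begin{aligned}
(1+\delta_{ij})\,\partial U_k&=N^{-1/2}\sum_{a+b=k-1}U_a(e_ie_j^T+e_je_i^T)U_b,\\
(1+\delta_{ij})\,\partial Y_l&=2lN^{-1/2}(U_{l-1})_{ij}.
\end{aligned}
\end{equation}

By (\ref{reg}), the terms of (\ref{cum}) with $r=1$ sum to the expectation of
\begin{multline*}
\frac\phi N\sum_{a+b=k-2}(\Tr U_a\Tr U_b+\Tr U_aU_b)+\sum_l\frac{2l}N\Tr(U_{k-1}U_{l-1})\,\partial_l\phi\\
=(2\Tr U_{k-2}-N\delta_{k2}+\one_{k\text{ even}})\,\phi+2k\,\partial_k\phi+O^*(N^{-1}),
\end{multline*}
where $U_{-1}=0$. Since $\lambda u_{k-1}-2u_{k-2}=t_k$, subtracting the bracket from $\Tr HU_{k-1}$ gives exactly $Y_k$.

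For $r=2,3$, the terms with $i=j$ contribute $O^*(N^{-1/2})$. Let $i\ne j$. By (\ref{der}), $N^{r/2}\partial^r((U_{k-1})_{ij}\phi)$ is a sum of $O^*(1)$ terms. Each is a derivative of $\phi$, times a constant of size $O^*(1)$, times a product of $r+1$ entries of matrices $U_a$ in which each of the indices $i$ and $j$ occurs $r+1$ times.

If $r=2$, such a product has one or three off-diagonal factors. We have
\[
\sum_{i\ne j}(U_a)_{ii}(U_b)_{ij}(U_c)_{jj}=O^*(N),\qquad\sum_{i,j}|(U_a)_{ij}(U_b)_{ij}|=O^*(N)
\]
by the bound on the operator norms. So the total contribution of $r=2$ is $O^*(N^{-1/2})$.

If $r=3$, the number of off-diagonal factors is even. Products with at least two of them contribute $O^*(N^{-1})$. By (\ref{Uij}), products containing a diagonal entry of $U_a$, $a\ge1$, contribute $O^*(N^{-1/2})$. We may therefore replace each $U_a$ by $\delta_{a0}$ times the identity after differentiating. This turns $\partial(U_{k-1})_{ij}$, $\partial^3(U_{k-1})_{ij}$ and $\partial^2Y_l$ into $N^{-1/2}\delta_{k2}$, $6N^{-3/2}\delta_{k4}$ and $4N^{-1}\delta_{l2}$ respectively. It turns $(U_{k-1})_{ij}$, $\partial^2(U_{k-1})_{ij}$ and $\partial Y_l$ into zero. Collecting the terms, we obtain
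\[
\E\{(Y_k-\kappa_4\delta_{k4})\phi\}=(2k+2\kappa_4\delta_{k2})\E\{\partial_k\phi\}+O^*(N^{-\delta}).
\]
Thus $Y(H^\circ)$ satisfies (\ref{stein}).

\emph{Step 2: the traces, for general entries.} We work on the event where (\ref{event})--(\ref{l2A}) hold with $\delta=1/100$ and $H^\circ$ is regular. By (\ref{l2A}), $\Tr Au_{k-1}(A)=N\delta_{k2}+O^*(N^{5\delta})$. Hence (\ref{dec2}), (\ref{event}) and the Taylor formula give
\[
\Tr t_k(H)=\Tr t_k(A)+2N(\sigma-1)\delta_{k2}+O^*(N^{5\delta-1/2}).
\]
Next, for the polynomials $t_k$ we have $\sum_{k\ge1}k^{-1}z^k\Tr t_k(A)=-\log\det(1-zA+z^2)$. It follows that, for $k\le D$, the number $k^{-1}(\Tr t_k(A)-\Tr t_k(H^\circ))$ is the $k$th Taylor coefficient of
\[
-\log\det\big(1-zR_{II}(1+\mathcal E(z))\big),\qquad\mathcal E(z)=\sum_{l=1}^Dz^l\,u_l(H^\circ)_{II}.
\]
By (\ref{Uij}) and the independence of $I$ and $H^\circ$, w.h.p.\ $|I|\sup_{|z|\le1}\|\mathcal E(z)\|\le N^{-3/10}$. Since $\|R\|\le1/8$, the above function then differs from $-\log\det(1-zR)$ by $O(N^{-3/10})$ on the closed unit disc. By the Cauchy formula, w.h.p.
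\begin{equation}\label{Yshift}
Y(H)=Y(H^\circ)+\zeta+O^*(N^{-3/10}),\qquad\zeta_k=\Tr R^k+2N(\sigma-1)\delta_{k2}.
\end{equation}
The vector $\zeta$ is independent of $H^\circ$, and $|\zeta|\to0$ in probability. Indeed, under (\ref{event}) its odd coordinates vanish, and $\sum_{k\ge4}|\zeta_k|\le C\sum_{i,j}R_{ij}^4$. Moreover, by (\ref{trunc}),
\[
\E\{\zeta_2\}=\sigma^{-2}(N+1)b+2N(\sigma-1)\to0,\qquad\Var\{\zeta_2\}\le C\E\{(V^>)^4\}\to0 .
\]

\emph{Step 3: the quadratic forms.} Let $B_k$ be $U_k$ with its diagonal replaced by zeros, and put $d^2=N^{-1}\sum_{k=1}^D\sum_j(U_k)_{jj}^2$. By Lemma \ref{l:good} and (\ref{Uij}), w.h.p.\ $H$ is regular and $d\le N^{-1/5}$. Condition on such an $H$.

Truncate the coordinates of $y$ as in (\ref{trunc}), now at the level $L=N^{1/4-\delta}$, and put
\[
T_0=N^{-1/2}\sum_j((y_j^\circ)^2-1),\qquad T_k=N^{-1/2}(y^\circ)^TB_ky^\circ,\qquad\zeta'=N^{-1/2}\sum_j((y_j^>)^2-b).
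\]
The variable $\zeta'$ is independent of $T$, and $\E\{\zeta'^2\}\to0$. By (\ref{trunc}), the second moments of $y_j-y_j^\circ$ and of $y_j^2\one_{|y_j|\le L}-(y_j^\circ)^2$ are $O(L^{-2})$. Therefore
\begin{equation}\label{Zshift}
\E\{|Z-T-(\zeta',0,\dots,0)|^2\}\le Cd^2+O^*(L^{-2})=O^*(N^{-2/5}).
\end{equation}

Define the vectors
\[
v^{j}=N^{-1/2}\big((y_j^\circ)^2-1,\ 2y_j^\circ(B_1y^\circ)_j,\ \dots,\ 2y_j^\circ(B_Dy^\circ)_j\big).
\]
Then $T-v^j$ does not depend on $y_j^\circ$, and $v^j$ has mean zero with respect to $y_j^\circ$. Also $\sum_jv_k^j=(2-\delta_{k0})T_k$. Since $\E\{(y_j^\circ)^6\}\le CL^2$, we have $\sum_j\E\{|v^j|^3\}=O^*(N^{-2\delta})$. Let $c^j_{kl}$ be the expectation of $v^j_kv^j_l$ with respect to $y_j^\circ$. Expand $\phi(T)$ around $T-v^j$, average over $y_j^\circ$, and return from $T-v^j$ to $T$. This gives
\[
(2-\delta_{k0})\E\{T_k\phi(T)\}=\sum_l\E\Big\{\partial_l\phi(T)\sum_jc^j_{kl}\Big\}+O^*(N^{-2\delta}).
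\]
If $\kappa_3$ and $\kappa_4$ denote the cumulants of $y_j^\circ$, then for $k,l\ge1$
\[
\sum_jc^j_{00}=2+\kappa_4,\qquad\sum_jc^j_{0l}=\frac{2\kappa_3}N\,\mathbf e^TB_ly^\circ,\qquad\sum_jc^j_{kl}=\frac4N(y^\circ)^TB_kB_ly^\circ .
\]
In $L^2$, the second sum is $O^*(N^{-1/2})$. By (\ref{quad}), (\ref{reg}) and the bound on $d$, the third is $4\delta_{kl}+O^*(N^{-2/5})$. Thus $T$ satisfies (\ref{stein}) with $m_k=0$ and $s_k=2+\kappa_4\delta_{k0}$.

\emph{Step 4: conclusion.} Conditionally on $H$, use (\ref{Zshift}) and (\ref{stein2}) to replace $Z$ in $\E\{g(Y,Z)\}$ by an independent Gaussian vector shifted by $\zeta'$. Then use (\ref{Yshift}), Step 1 and (\ref{stein2}) to replace $Y$ by an independent Gaussian vector shifted by $\zeta$. The total error is $o(1)$. The fourth cumulants of the truncated variables tend to $\kappa>-2$, so the variances are bounded below. The shifts are independent of the Gaussian vectors and tend to zero in probability. Hence the resulting law is within $o(1)$ of $\mathcal N_\kappa$ in total variation.
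\end{proof}

The last lemma is a GOE counterpart of an estimate of G\"otze and Tikhomirov \cite{GT} for the GUE.

\begin{lemma}\label{l:dens}
For $|x|\le3$ we have $|\rho_n(x)-\rs(x)|\le C/(n\ell_n(x))$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $x\ge0$. Let $\psi_k$ be the orthonormal Hermite functions for the weight $e^{-nx^2/2}$. Put $A=\psi_n$, $B=\psi_{n-1}$, $a_k=\int_\R\psi_k$ and $b_k=\int_0^\infty\psi_k$. The classical formula \cite[Chapter 7]{Me} reads
\begin{equation}\label{mehta}
\rho_n(x)=p(x)+\frac12B(x)\Big(\int_0^xA+c_n\Big),\qquad p=\frac1n\sum_{k<n}\psi_k^2=A^2+B^2-xAB,
\end{equation}
where $c_n=0$ for even $n$, and $c_n=2/(na_{n-1})-b_n$ for odd $n$. By \cite{AW}, $|A|,|B|\le C\ell_n^{-1/4}$, with the additional factor $\exp\{-cn\min(\ell^{3/2},\ell)\}$ for $x\ge2$. We also have
\[
A'=nB-\tfrac n2xA,\qquad B'=\tfrac n2xB-nA,\qquad A''=-qA,\quad q=\tfrac{n^2}4\big(4+\tfrac2n-x^2\big).
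\]
In particular $|A''|,|B''|\le Cn^2\ell_n^{3/4}$ on $[-3,3]$. Interpolation on intervals of length $c/(n\ell_n^{1/2})$ gives $|A'|,|B'|\le Cn\ell_n^{1/4}$ on $[0,2]$.

The equations for $A'$ and $B'$ imply $p'=-AB$ and $(4-x^2)p'+xp=-n^{-2}p'''$. Thus, on $[0,2)$,
\[
|p''|\le Cn,\qquad(p\ell^{-1/2})'=-n^{-2}\ell^{-3/2}p''' .
\]
By the Stirling formula, $p(0)=1/\pi+O(1/n)$. Integration by parts now gives $|p-\rs|\le C/(n\ell)$ on $[0,2)$. If $x\ge2$ or $\ell\le n^{-2/3}$, the formula $p=\int_x^\infty AB$ gives $p\le C/(n\ell_n)$.

Similarly, integrating $A=-A''/q$ by parts, we get $|\int_0^xA|\le Cn^{-1}\ell^{-3/4}$ for $x<2$, $\ell\ge n^{-2/3}$. For larger $x$, the bound on $A$ then gives $|\int_0^xA|\le Cn^{-1/2}$. In both cases $|B\int_0^xA|\le C/(n\ell_n)$.

It remains to show that $c_n=O(1/n)$ for odd $n$. Integrate the identity $\psi_k'=\frac{\sqrt n}2(\sqrt k\,\psi_{k-1}-\sqrt{k+1}\,\psi_{k+1})$ over $\R$ and over $(0,\infty)$. For even $k$ this gives
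\[
\sqrt k\,a_k=\sqrt{k-1}\,a_{k-2},\qquad\sqrt{k+1}\,b_{k+1}=\sqrt k\,b_{k-1}+2n^{-1/2}\psi_k(0).
\]
It follows that $a_{n-1}\ge cn^{-1/2}$ and $a_{2j}\psi_{2j}(0)=\sqrt2\binom{-1/2}j$, and that
\[
na_{n-1}b_n=2\sum_{2j<n}a_{2j}\psi_{2j}(0)=2\sqrt2\sum_{2j<n}\binom{-1/2}j=2+O(n^{-1/2}).
\]
Hence $c_n=(2-na_{n-1}b_n)/(na_{n-1})=O(1/n)$, and the lemma follows from (\ref{mehta}).
\end{proof}

\end{document}
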